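\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp boundary estimates for the $p$-Laplace equation]
{Sharp boundary estimates for the $p$-Laplace equation\\ in planar Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $p$-Laplace equation above a Lipschitz graph in the plane, with one
partial derivative prescribed in $\dot H^\sigma(\R)$, without assuming that $p$ is
close to $2$. We determine exactly the pairs $(p,\sigma)$ for which the underlying
weighted estimate of the Hessian holds in all such domains. They include all
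$0<\sigma<1$ if $p\le2$, and all $1<p<\infty$ if $1/2\le\sigma\le5/8$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
In \cite{NR}, Nystr\"om and Ros\'en carried the first order approach to linear
boundary value problems, see \cite{AA}, over to the equation
\begin{equation}\label{pL}
\divo(|\nabla u|^{p-2}\nabla u)=0
\end{equation}
in $\Omega=\{(x,y)\in\R^2:y>\phi(x)\}$, where $\phi$ is Lipschitz with
$\|\phi'\|_\infty\le M$. Given $0<\sigma<1$ and $h\in\dot H^\sigma(\R)$, they found
a solution such that
\begin{equation}\label{fin}
\iint_\Omega|\nabla^2u|^2(y-\phi(x))^{1-2\sigma}\,dxdy<\infty
\end{equation}
and such that $\partial_xu$, or alternatively $\partial_yu$, equals $h$ on
$\partial\Omega$, provided that $|p-2|<\delta(\sigma,M)$. This restriction comes
from treating \eqref{pL} as a perturbation of the Cauchy--Riemann system.

We know of no later work which removes the restriction. The results closest in
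spirit concern other problems. Global second order estimates for the
$p$-Laplacian with Dirichlet or Neumann conditions are proved in \cite{CM},
\cite{HS}, under convexity or curvature conditions on the boundary. Linear oblique
derivative problems are treated in \cite{DL} for small Lipschitz constants. In
general Lipschitz domains, Savar\'e \cite{S} obtained fractional differentiability
of variational solutions, and Lewis and Nystr\"om \cite{LN1}, \cite{LN2} obtained
non-tangential estimates for the gradient of positive solutions vanishing on a part
of the boundary. In this paper we replace the smallness of $|p-2|$ by an explicit
condition, independent of $M$, and we show that this condition is sharp.

To state the results, we say that $u\in W^{1,p}_{loc}(\Omega)$ is $p$-harmonic if it
is a weak solution to \eqref{pL}. We let $\dot H^\sigma(\R)$ be the space of
$h\in L^2_{loc}(\R)$ with
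$\|h\|_{\dot H^\sigma}^2=\iint|h(x)-h(x')|^2|x-x'|^{-1-2\sigma}dxdx'<\infty$.
The trace of a function $g$ is the limit in $L^2_{loc}$ of $g(x,\phi(x)+t)$ as
$t\to0^+$. Let
\[
\alpha_p=\frac{p+\sqrt{p^2+32(p-1)}}{16(p-1)}
\]
be the positive root of $8(p-1)\alpha^2-p\alpha-1=0$. Our condition is
\begin{equation}\label{range}
\frac12-\frac1p\le\sigma\le\frac12+\alpha_p .
\end{equation}
Each of the following theorems holds both with $v=\partial_xu$ and with
$v=\partial_yu$.

\begin{theorem}\label{T1}
Let $1<p<\infty$ and $0<\sigma<1$ satisfy \eqref{range}, and let
$\|\phi'\|_\infty\le M$. Assume that $u$ is $p$-harmonic in $\Omega$ with
$\nabla^2u\in L^2(\Omega)$, and let $h$ be the trace of $v$. Then
\begin{equation}\label{est}
\iint_\Omega|\nabla^2u|^2(y-\phi(x))^{1-2\sigma}\,dxdy
\le C(p,\sigma,M)\|h\|_{\dot H^\sigma}^2.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $p,\sigma,\phi$ be as in Theorem \ref{T1}. For every $h\in\dot H^\sigma(\R)$
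there is a $p$-harmonic function $u$ in $\Omega$ such that $v$ has trace $h$ and
\eqref{est} holds. The value of the other partial derivative at one point of
$\Omega$ can be prescribed freely.
\end{theorem}

\begin{theorem}\label{T3}
Let $1<p<\infty$ and $0<\sigma<1$.
\begin{enumerate}
\item If $\sigma<1/2-1/p$, then there are a Lipschitz function $\phi$ and a
$p$-harmonic function $u$ with $\nabla^2u\in L^2(\Omega)$, such that the trace of
$v$ is in $C_0^\infty(\R)$ and \eqref{fin} fails.
\item If $\sigma>1/2+\alpha_p$, then there are a Lipschitz function $\phi$ and
$h\in\dot H^\sigma(\R)$ such that no $p$-harmonic function for which $v$ has trace
$h$ satisfies \eqref{fin}.
\end{enumerate}
In both cases the conclusion of Theorem \ref{T1} fails.
\end{theorem}

Condition \eqref{range} always holds if $p\le2$, and also if $1/2\le\sigma\le5/8$.
For $\sigma<1/2$ it reads $p\le2/(1-2\sigma)$. For $s=\sigma-1/2>1/8$ it reads
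$p\le(8s^2+1)/(8s^2-s)$. Both bounds exceed $2$, so Theorem \ref{T2} contains
\cite[Theorem 1.2]{NR}. By Theorem \ref{T3}(2), that theorem becomes false if no
condition at all is put on $p$.

\subsection{Organization of the paper}
Section 2 collects facts about the complex gradient and its inverse. It also contains
a compactness lemma which, in the spirit of \cite{CP}, reduces \eqref{est} to the
study of solutions with constant boundary data. In section 3 we prove a weighted
estimate for such solutions when they have finite energy, and this is where
$\alpha_p$ enters. In section 4 we show that they have finite energy as soon as a
weaker weighted norm is finite, and this is where $1/p$ enters. The theorems are
proved in section 5, and section 6 lists some questions left open.

\section{The complex gradient and the hodograph plane}
\noindent
We write $z=x+iy$ and $t=y-\phi(x)$, and we regard functions on $\Omega$ as
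functions either of $z$ or of $(x,t)$. The change of variables is bi-Lipschitz and
preserves area. Gradients are taken with respect to $(x,y)$. We let
$I_r(x)=(x-r,x+r)$ and, in the coordinates $(x,t)$, $Q_r(x)=I_r(x)\times(0,r)$. We
omit $x$ if $x=0$. The side $t=0$ of a box is called its base. When a sequence
$\phi_n$ with $\|\phi_n'\|_\infty\le M$ appears, we normalize $\phi_n(0)=0$, pass to
a subsequence converging locally uniformly to some $\phi$, and compare functions in
the coordinates $(x,t)$. Unless otherwise stated, constants depend only on $p$, $M$
and the exponents involved.

\subsection{Quasiregularity}
Put $a(\xi)=|\xi|^{p-2}\xi$, $k=2/p-1$ and $f=u_x-iu_y$. Write $\omega f=v+iw$,
where $\omega=1$ if $v=u_x$ and $\omega=i$ if $v=u_y$. If $u$ is $p$-harmonic, then
by \cite{BI}, \cite{Ma} we have $f\in W^{1,2}_{loc}$ and
\begin{equation}\label{bel}
f_{\bar z}=k\re\bigl(\bar ff_z/f\bigr)\quad\text{a.e. where }f\ne0.
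\end{equation}
This is the equation $\sum A_{ij}\partial_{ij}u=0$ with
$A=I+(p-2)|\nabla u|^{-2}\nabla u\otimes\nabla u$. As $|k|<1$, $f$ is quasiregular.
Unless $f\equiv0$ its zeros are isolated, and $f$ is smooth away from them.
Conversely, any $W^{1,2}_{loc}$ solution to \eqref{bel} in a simply connected domain
comes from a $p$-harmonic function. We call such $f$ a \emph{solution}. Real
multiples, translates and dilates of solutions are solutions.

For any symmetric and uniformly elliptic $A$, the equation
$\sum A_{ij}\partial_{ij}u=0$ means for the pair $(u_1,u_2)=(u_x,u_y)$ that
\begin{equation}\label{sys}
\partial_xu_2=\partial_yu_1,\qquad
\partial_yu_2=-(A_{11}\partial_xu_1+2A_{12}\partial_yu_1)/A_{22}.
\end{equation}
Given $u_1$, this is solvable for $u_2$ precisely when $u_1$ solves a uniformly
elliptic equation in divergence form. The same holds with $x$ and $y$ interchanged.
Thus $|\nabla f|\approx|\nabla v|$, and the Caccioppoli, Harnack and interior
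H\"older estimates apply to $v$ and $w$. In particular, locally uniform limits of
solutions are solutions.

Suppose that $f\in W^{1,2}(Q_r)$ and that $v$ has constant trace $c$. Extending
$v-c$ oddly and $w$ evenly in $t$ gives a $K(p,M)$-quasiregular mapping of $(x,t)$,
so $f$ is H\"older continuous up to the base. The same is true if we only know that
$v\to c$ locally uniformly at the base, since Caccioppoli's inequality for
$(|v-c|-\eps)_+$ then gives $f\in W^{1,2}$ in smaller boxes. If in addition
$f(0)=0$ and $f\not\equiv0$, then the Stoilow factorization
\cite[Theorem 5.5.1]{AIM} shows that near $0$ the extension has the form
\begin{equation}\label{sto}
\omega f=\chi^l,\qquad\chi\text{ quasiconformal},\quad l\in\{1,2,\dots\}.
\end{equation}

Finally, if $|\gamma|<1$ and $0<\tau<r$, the Cauchy--Schwarz inequality gives, for
any $g$,
\begin{equation}\label{tr}
\int_{I_r}|g(x,\tau)-g(x,0)|^2dx\le C\tau^{1-\gamma}\iint_{Q_r}|\nabla g|^2t^\gamma.
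\end{equation}

\subsection{Existence and compactness}
The first lemma follows from a classical fixed point argument, cf.\ \cite{BN},
\cite{NR}.

\begin{lemma}\label{exist}
Let $h\in C_0^\infty(\R)+\R$, $z_0\in\Omega$ and $b\in\R$. Then there is a solution
$f$ in $\Omega$ such that $\nabla f\in L^2(\Omega)$, $v$ has trace $h$, and
$w(z_0)=b$.
\end{lemma}

\begin{proof}
For $\eps>0$ and $\xi\in C(\Omega,\R^2)$, let
$A=I+(p-2)\xi\otimes\xi/(\eps+|\xi|^2)$. By the Lax--Milgram theorem, \eqref{sys}
has a unique solution $(u_1,u_2)$ with finite Dirichlet integral, such that $v$ has
trace $h$ and $w(z_0)=b$. Its Dirichlet integral and its local H\"older norms are
bounded independently of $\xi$ and $\eps$. So the map $\xi\mapsto(u_1,u_2)$ of
$C(\Omega,\R^2)$ into itself has relatively compact range, and it is continuous by
uniqueness. The Schauder--Tychonoff theorem gives a fixed point. As $\eps\to0$, a
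subsequence of these converges locally uniformly, with gradients converging weakly in
$L^2$. The limit satisfies \eqref{bel}, and it has the right trace by \eqref{tr}.
\end{proof}

\begin{lemma}\label{comp}
Let $0\le\gamma<1$. Let $f_n\in W^{1,2}(Q_2)$ be solutions, relative to $\phi_n$,
and let $H_n\in W^{1,2}(Q_2)$ have the same trace as $v_n$ on the base. Assume that
\[
\iint_{Q_2}|\nabla f_n|^2t^\gamma\le1,\qquad\iint_{Q_2}|\nabla H_n|^2t^\gamma\to0.
\]
Then there is a function $V$, with zero trace and
$\iint_{Q_2}|\nabla V|^2t^\gamma\le1$, such that along a subsequence and for
$0<\theta\le1/2$,
\begin{equation}\label{lay}
\limsup_{n\to\infty}\iint_{I_1\times(\theta/2,\theta)}|\nabla f_n|^2
\le C\iint_{I_{3/2}\times(0,2\theta)}|\nabla V|^2 .
\end{equation}
If $\gamma=0$, then $(\theta/2,\theta)$ can be replaced by $(0,\theta)$. Moreover,
either {\rm(i)} $V=v-c$ for a solution $f$ and a constant $c$, or {\rm(ii)} $V$ solves
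a constant coefficient equation whose ellipticity depends only on $p$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality and \eqref{tr} there are constants $c_n$ with
$H_n-c_n\to0$ in $L^2(Q_2)$, and
$\int_{I_2}|v_n-H_n|^2(x,t)dx\le Ct^{1-\gamma}$. By the interior estimates there are
$\xi_n\in\C$ with $\re(\omega\xi_n)=c_n$ such that a subsequence of $f_n-\xi_n$
converges to some $g$, locally uniformly and weakly in $W^{1,2}_{loc}$. Then
$V=\re(\omega g)$ has zero trace, and $v_n-H_n\to V$ in $L^2(Q_{3/2})$. If
$\xi_n\to\xi$ along a subsequence, then (i) holds with $f=g+\xi$. Otherwise we may
assume that $\bar f_n/f_n$ converges locally uniformly to a constant. Then $g$ is
the complex gradient of a solution to a constant coefficient equation, and (ii)
holds.

Testing the equation for $v_n$ with $\zeta^2(v_n-H_n)$ gives
$\limsup\iint\zeta^2|\nabla f_n|^2\le C\iint|\nabla\zeta|^2V^2$. Here $\zeta$ is a
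cutoff function which vanishes for $|x|>3/2$ and for $t>2\theta$, and, if
$\gamma>0$, also for $t<\theta/4$. We can take $|\nabla\zeta|\le C/\theta$, and
\eqref{lay} follows from Poincar\'e's inequality in $t$.
\end{proof}

\subsection{The hodograph equation}
The inverse $Z=Z(\xi)$ of an injective solution satisfies the $\R$-linear equation
\begin{equation}\label{hod}
Z_{\bar\xi}=-k\re\bigl(\xi Z_\xi/\bar\xi\bigr),
\end{equation}
and conversely, see \cite{IM}. Solutions to \eqref{hod} are quasiregular. For $L>0$
let $\Sigma_L=\{y>-L|x|\}$. The following mappings are the inverses of the gradients
of the quasi-radial solutions of \cite{Ar}.

\begin{lemma}\label{hom}
Let $P$ be a half-plane with $0\in\partial P$. Let $\lambda$ be slightly smaller
than $1/\alpha_p$, or slightly larger than $-p$. Then \eqref{hod} has a solution
$Z$, homogeneous of degree $\lambda$, which is a diffeomorphism of
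$\overline P\setminus\{0\}$ onto $\overline{\Sigma_L}\setminus\{0\}$ for some $L>0$.
Moreover $L\to\infty$ as $\lambda\to1/\alpha_p$.
\end{lemma}

\begin{proof}
Write $\xi=\rho e^{i\theta}$ and $s=\nu\theta+s_0$, and let
\[
Z=\rho^\lambda e^{-i\theta}(e^{is}+\varepsilon e^{-is}),\qquad
\varepsilon=\frac{\lambda+1-\nu}{\lambda+1+\nu}.
\]
Then $\rho^{1-\lambda}Z_{\bar\xi}=(\lambda+1-\nu)\cos s$ and
\[
2\rho^{1-\lambda}e^{2i\theta}Z_\xi
=(\lambda-1+\nu)e^{is}+\varepsilon(\lambda-1-\nu)e^{-is}.
\]
Hence \eqref{hod} reduces to $\lambda^2+p\lambda=(p-1)(\nu^2-1)$. This holds for
$(\nu,\lambda)=(3,1/\alpha_p)$ and for $(\nu,\lambda)=(-1,-p)$. The values of
$\lambda$ in the lemma correspond to $\nu$ slightly smaller than $3$, and to $\nu$
slightly larger than $-1$. In both cases $|\varepsilon|<1$, so $Z\ne0$. Also
$(\lambda+\nu)^2-1>|(\lambda-\nu)^2-1|$, so $Z_\xi\ne0$. Thus the Jacobian
$\lambda\rho^{-2}|Z|^2\partial_\theta\arg Z$ is positive, and $\arg Z$ is strictly
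monotone in $\theta$.

The function $\Theta(s)=\arg(e^{is}+\varepsilon e^{-is})$ is strictly increasing,
and $\Theta(s+\pi)=\Theta(s)+\pi$. The opening of the sector $Z(P)$ has the form
$|\Theta(s+\nu\pi)-\Theta(s)-\pi|$. It lies in $(\pi,2\pi)$, and it tends to $2\pi$
as $\nu\to3$, uniformly in $s$. By continuity we can choose $s_0$ so that the
positive imaginary axis bisects the sector.
\end{proof}

\begin{lemma}\label{cmp}
Let $Z_1,Z_2$ solve \eqref{hod} in a half-disc $S$ centred at $0$, and be continuous
on $\overline S$. Assume that $Z_1(\overline S)\subset\overline{\Sigma_L}$, that
$Z_1\ne0$ on the closed circular arc, and that $Z_2$ maps the diameter into
$\partial\Sigma_L$. Then there is $c>0$ such that $|Z_1(\xi)|\ge c|Z_2(\xi)|$
whenever $Z_2(\xi)\in i\R_+$.
\end{lemma}

\begin{proof}
Let $W=Z_1-\tau Z_2$ with $\tau>0$, and let $\Gamma=\{y<-2L|x|\}$. By the triangle
inequality $W$ maps the diameter into $\overline{\Sigma_L}$. For small $\tau$ it
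follows that $W(\partial S)\cap\Gamma=\emptyset$. As \eqref{hod} is linear, $W$ is
open or constant, and so $\partial W(S)\subset W(\partial S)$. Since $W$ is bounded
while $\Gamma$ is connected and unbounded, $W$ omits $\Gamma$. If $Z_2(\xi)=iy$ with
$y>0$, then $|Z_1(\xi)|\ge\dist(-i\tau y,\C\setminus\Gamma)=cy$.
\end{proof}

\section{Constant boundary data: solutions of finite energy}
\noindent
We use the following local form of the $L^2$ estimates in \cite{D}, \cite{JK}, see
also \cite{K}. If $V\in W^{1,2}(Q_2)$ is harmonic and vanishes on the base, then
\begin{equation}\label{JK}
\sup_{0<t<1}\int_{I_1}|\nabla V(x,t)|^2dx\le C(M)\iint_{Q_2}|\nabla V|^2 .
\end{equation}
Any elliptic equation with constant coefficients becomes Laplace's equation after a
change of variables
\begin{equation}\label{shear}
(x,y)\mapsto(x,b_1x+b_2y),\qquad b_2>0.
\end{equation}
This preserves the class of Lipschitz graphs and multiplies $t$ by $b_2$. So
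\eqref{JK} also holds for such equations.

\begin{lemma}\label{frz}
Let $0\le\beta<1$, and let $A$ be symmetric, uniformly elliptic and uniformly
continuous in $Q_2$. If $V\in W^{1,2}(Q_2)$ solves $\divo(A\nabla V)=0$ and vanishes
on the base, then $\iint_{Q_1}|\nabla V|^2t^{-\beta}\le C\iint_{Q_2}|\nabla V|^2$.
Here $C$ depends also on the ellipticity and the modulus of continuity of $A$.
\end{lemma}

\begin{proof}
Let $E(r,R)=\iint_{I_R\times(0,r)}|\nabla V|^2$. In a box $Q_{2r}(x)$, let $V_0$
solve the equation with frozen coefficients and with the same boundary values as
$V$. Then $\iint|\nabla(V-V_0)|^2\le o(1)\iint|\nabla V|^2$ over this box, as
$r\to0$. Applying \eqref{JK} to $V_0$ and summing over a covering with bounded
overlap, we get
\[
E(\theta r,R)\le C(\theta+o(1))E(2r,R+2r).
\]
Fix $\beta'\in(\beta,1)$. If first $\theta$ and then $r$ is small, the factor on the
right is at most $(\theta/2)^{\beta'}$. Iteration gives
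$E(r,1)\le Cr^{\beta'}E(2,2)$, and we sum over dyadic $r$.
\end{proof}

\begin{theorem}\label{up}
Let $0\le\beta<1$ and $\beta\le2\alpha_p$. If $f\in W^{1,2}(Q_2)$ is a solution and
$v$ has constant trace, then $\iint_{Q_{3/2}}|\nabla f|^2t^{-\beta}<\infty$.
\end{theorem}

\begin{proof}
We may assume $f\not\equiv0$, and it suffices to prove integrability near a given
point of the base, which we move to the origin. Where $f\ne0$ we have
$\divo(Da(\nabla u)\nabla v)=0$. So if $f(0)\ne0$, then Lemma \ref{frz} applies.

Let $f(0)=0$. By \eqref{sto}, the set near $0$ where $v\ne0$ and $|f|$ is small
consists of $2l$ curvilinear sectors. None of them meets the base, so by symmetry one
of them lies in $\Omega$. Its closure is mapped by $f$ homeomorphically onto a closed
half-disc. Let $Z_1$ be the inverse mapping. Let $Z_2$ be given by Lemma \ref{hom},
with $\lambda<1/\alpha_p$ so close to $1/\alpha_p$ that $L\ge M$. Since
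$\Omega\subset\Sigma_L$, Lemma \ref{cmp} gives $|Z_1(\xi)|\ge c|\xi|^\lambda$ along a
radius. In other words, $|f(z)|\le C|z|^{1/\lambda}$ along a curve ending at $0$.
Here and in the rest of the proof, constants may depend on $f$.

By \eqref{sto} and the quasisymmetry of $\chi$, for small $r$ there is a number
$\rho_r$ with $|f|\approx\rho_r$ in the annulus $r/20<|(x,t)|<20r$. We have just seen
that $\rho_r\le Cr^{1/\lambda}$. In $1/10<|(x,t)|<10$, the quasiregular mappings
$f(r\,\cdot)/\rho_r$ are bounded above and away from zero, with H\"older norms and
Dirichlet integrals bounded uniformly in $r$. Lemma \ref{frz} therefore gives
\[
\iint_{r<|(x,t)|<2r,\ t>0}|\nabla f|^2t^{-\beta}\le Cr^{-\beta}\rho_r^2
\le Cr^{2/\lambda-\beta}.
\]
As $2/\lambda>2\alpha_p\ge\beta$, we can sum over dyadic $r$.
\end{proof}

\section{Constant boundary data: removable singularities}
\noindent
The purpose of this section is to prove the following result.

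\begin{theorem}\label{rem}
There is $\gamma_0=\gamma_0(p,M)\le1$, with $\gamma_0=1$ if $p\le2$ and
$\gamma_0>2/p$ if $p>2$, such that the following holds for $0<\gamma<\gamma_0$. Let
$f$ be a solution in a box $Q$ with $\iint_Q|\nabla f|^2t^\gamma<\infty$, and let $v$
have constant trace $c$. Then $v(x,t)\to c$ as $t\to0$, locally uniformly in $x$.
\end{theorem}

The linear equation for $v$ has coefficients which are merely measurable up to the
boundary, and we have no information on its elliptic measure. The next three lemmas
replace such information.

\subsection{A Rellich estimate}
Let $m(x,\rho)=(\rho^{-2}\iint_{Q_\rho(x)}|f|^p)^{1/p}$. By the interior estimates,
\begin{equation}\label{cone}
|f(x',t)|\le Cm(x,4t)\quad\text{if }|x'-x|\le2t.
\end{equation}
The identity used below is of the kind exploited in \cite{JK}, \cite{LN1}.

\begin{lemma}\label{rel}
If $f$ is a solution in a neighbourhood of $\overline{Q_{3r}}$, then
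\[
\int_{I_r}\sup_{\rho\le r}m(x,\rho)^pdx
\le C\int_{I_{3r}}|v(x,0)|^pdx+\frac Cr\iint_{Q_{3r}}|f|^p .
\]
\end{lemma}

\begin{proof}
Let $e_2=(0,1)$. The continuous vector field $\Phi=|\nabla u|^pe_2-pu_ya(\nabla u)$
is divergence free away from the zeros of $f$, and hence everywhere. Up to an error
$O(|f|^{p-1}|v|)$, it equals $|f|^pe_2$ if $v=u_y$, and $(1-p)|f|^pe_2$ if $v=u_x$.
The divergence theorem with a cutoff function, and Young's inequality, give
\begin{equation}\label{rel1}
\int_{I_{2r}}|f(x,0)|^pdx\le C\int_{I_{3r}}|v(x,0)|^pdx+\frac Cr\iint_{Q_{3r}}|f|^p.
\end{equation}
Let $s=\max(1,p-1)$, so that $s<p$. We claim that
\begin{equation}\label{rel2}
m(x,\rho)\le\tfrac12m(x,2\rho)
+C\Bigl(\frac1\rho\int_{I_{2\rho}(x)}|f(x',0)|^sdx'\Bigr)^{1/s}.
\end{equation}
The lemma follows by iterating \eqref{rel2}, and then using the maximal theorem in
$L^{p/s}$ and \eqref{rel1}.

If \eqref{rel2} fails, then there are solutions $f_n$ with $m_n(0,1)=1$,
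$m_n(0,2)\le2$ and $f_n(\cdot,0)\to0$ in $L^s(I_2)$. Normalize $u_n(0)=0$. On the
base we then have $u_n\to0$ uniformly and $a(\nabla u_n)\to0$ in $L^1$. Along a
subsequence, $u_n\to u$ in $L^p(Q_2)$ and weakly in $W^{1,p}(Q_2)$, and
$\nabla u_n\to\nabla u$ locally uniformly. Hence $a(\nabla u_n)\to a(\nabla u)$ in
$L^1(Q_2)$. It follows that $u$ has zero trace and zero conormal derivative on the
base, so its extension by zero is $p$-harmonic across the base. The zeros of its
gradient are not isolated, and thus $u=0$. Now test the equation for $u_n$ with
$\zeta u_n$, where $\zeta$ is a cutoff function equal to $1$ on $Q_1$. This gives
$\iint_{Q_1}|f_n|^p\le o(1)+C\|u_n\|_{L^p(Q_2)}\to0$, a contradiction.
\end{proof}

\subsection{A bound for the vertical derivative}
In the next proof a nonlinear substitute for the Green function is translated in the
vertical direction. The use of translations is inspired by \cite{S}, and the test
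function in Step 1 is of the type used in \cite{BG}.

\begin{lemma}\label{vert}
Let $f_n$ be solutions in $Q_1$, relative to $\phi_n$, with vertical limits
$f_n(x,0)$ for a.e.\ $x$. Assume that $f_n\to f_\infty$ locally uniformly, and that
\[
\sup_n\int_{I_1}\sup_{0<t<1}|f_n(x,t)|^pdx<\infty,\qquad
\delta_n:=\|\partial_yu_n(\cdot,0)\|_{L^p(I_1)}\to0.
\]
Then $\partial_yu_\infty$ is bounded in $Q_{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $f_\infty\not\equiv0$. Raising the graphs slightly and using
dominated convergence, we may also assume that $f_n$ is a solution across the base,
without zeros on it. Choose $1/2<t_1<t_2<1$ such that $f_\infty\ne0$ on
$\overline{I_{3/4}}\times[t_1,t_2]$. Choose $x_n\in(1/2,3/4)$ such that
$0<|f_n(\pm x_n,t)|\le K$ for $0\le t\le t_2$, with $K$ independent of $n$. Let
\[
D=I_{x_n}\times(0,t_2),\qquad U=I_{x_n}\times(t_1,t_2).
\]
We take $n$ large and write $u$ for $u_n$. Then $u$ is smooth near $\partial D$, and
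$|\nabla u|\approx1$ in $U$. Let $\eps>0$, and let
$0\le\mu\in C_0^\infty(Q_{1/2})$ be a function of $(x,t)$ with integral $1$. In this
proof $C$ may depend on the sequence, but not on $n$, $\eps$ or $\mu$.

With $F(\xi)=|\xi|^p/p$, let $g$ minimize
\[
J(g)=\iint_D\bigl(F(\nabla u+\nabla g)-F(\nabla u)-\eps\mu g\bigr)
\]
over $W_0^{1,p}(D)$. Put $\tilde u=u+g$ and $X=a(\nabla\tilde u)-a(\nabla u)$. Then
$-\divo X=\eps\mu$. We have $g\ge0$ by comparison, and $\tilde u\in C^1(D)$ by
\cite{DiB}. Let $\mathcal E=\iint X\cdot\nabla g=\eps\iint\mu g$. The monotonicity of
$a$ gives $C\mathcal E\ge\|\nabla g\|_p^p$ if $p\ge2$, and
$C\mathcal E\ge\|\nabla g\|_p^2(1+\|\nabla g\|_p)^{p-2}$ if $p<2$. Hence, for fixed
$\mu$ and uniformly in $n$,
\begin{equation}\label{v0}
\|\nabla g\|_p\to0\quad\text{and}\quad\mathcal E=o(\eps)\qquad\text{as }\eps\to0.
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{v1}
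Y:=\iint_U(|\nabla g|+|\nabla g|^p)\le C(\eps+\mathcal E).
\end{equation}
The test function $1-\eps^{1/2}(\eps+g)^{-1/2}$ gives
$\iint(\eps+g)^{-3/2}X\cdot\nabla g\le2\eps^{1/2}$. In $U$ we have
$|\nabla g|^2\le CX\cdot\nabla g$ where $|\nabla g|\le1$, and
$|\nabla g|^p\le CX\cdot\nabla g$ elsewhere. As $g$ vanishes on three sides of $U$,
the Cauchy--Schwarz and Sobolev inequalities give
\[
Y\le C\mathcal E+C\eps^{1/4}\Bigl(\iint_U(\eps+g)^{3/2}\Bigr)^{1/2}
\le C\mathcal E+C\eps^{1/4}(\eps+Y)^{3/4}.
\]
This implies \eqref{v1}.

\emph{Step 2.} Let $\eta=\eta(t)\in[0,1]$ be smooth, equal to $1$ for $t\le t_1$ and
to $0$ near $t_2$. For small $\tau>0$, the map $S_\tau(x,t)=(x,t+\tau\eta(t))$ is
bi-Lipschitz from $D$ onto $D\setminus D_\tau$, where $D_\tau=D\cap\{t\le\tau\}$. So
$g_\tau=g\circ S_\tau^{-1}$, extended by zero, belongs to $W_0^{1,p}(D)$. Let
$B(\xi,\zeta)=F(\xi)-F(\zeta)-a(\zeta)\cdot(\xi-\zeta)\ge0$. The equation for
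$\tilde u$ gives
\[
J(g_\tau)-J(g)=\iint_DB(\nabla u+\nabla g_\tau,\nabla\tilde u)
\ge\iint_{D_\tau}B(\nabla u,\nabla\tilde u).
\]
We change variables by $S_\tau$ in $J(g_\tau)$ and differentiate at $\tau=0$. Near
$\partial D$ this is legitimate since $u$ is smooth. On compact subsets of $D$ it is
legitimate since $\nabla u\in W^{1,2}$ and $\nabla u,\nabla g$ are continuous. The
derivative equals
\[
\iint_D\Bigl(\eta X\cdot\nabla u_y-g_y\,a(\nabla\tilde u)\cdot\nabla\eta
+\eta'\bigl(F(\nabla\tilde u)-F(\nabla u)\bigr)+\eps\mu g_y\Bigr).
\]
Let $T=\limsup_{\tau\to0}\tau^{-1}\iint_{D_\tau}B(\nabla u,\nabla\tilde u)$. As
$\nabla\eta$ vanishes outside $U$, we conclude that
\begin{equation}\label{v2}
T\le\iint_DX\cdot\nabla(\eta u_y)+\eps\iint\mu g_y+CY<\infty.
\end{equation}

\emph{Step 3.} Let $\psi\in W^{1,2}(D)$ be Lipschitz near $\partial D$, with
$\psi\ge0$ on $\partial D$. Then
\begin{equation}\label{v3}
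\iint_DX\cdot\nabla\psi\le\eps\iint\mu\psi.
\end{equation}
Indeed, equality holds if $\psi=0$ on $\partial D$, so we may assume that $\psi$ is
Lipschitz and non-negative in $D$. We then test with $\psi\min(jg,1)$ and let
$j\to\infty$, using that $X\cdot\nabla g\ge0$ and that $X=0$ a.e.\ on $\{g=0\}$.

Apply \eqref{v3} to $\psi=\eta u_y+K+(1-t/\tau)_+|u_y(x,0)|$. The gradient of the
last term vanishes outside $D_\tau$, and it is at most $C\tau^{-1}|u_y(x,0)|+O(1)$ as
$\tau\to0$. By Young's inequality,
$|X|^{p'}\le C(B(\nabla u,\nabla\tilde u)+|\nabla u|^p)$. Using H\"older's inequality
and letting $\tau\to0$, we get
\[
\iint_DX\cdot\nabla(\eta u_y)\le\eps\iint\mu u_y+\eps K+C\delta_n(1+T)^{1/p'}.
\]
Insert this in \eqref{v2}. For large $n$ the term containing $T$ is absorbed, and
\eqref{v1} gives
\[
0\le\eps\iint\mu(u_y+g_y)+C(\eps+\mathcal E)+C\delta_n.
\]
Divide by $\eps$, and let first $n\to\infty$ and then $\eps\to0$. By \eqref{v0},
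$\iint\mu\,\partial_yu_\infty\ge-C$. Since $C$ does not depend on $\mu$, we have
$\partial_yu_\infty\ge-C$ in $Q_{1/2}$. The same argument applies to $-u_n$.
\end{proof}

\subsection{A growth lemma}

\begin{lemma}\label{grow}
There is $\kappa=\kappa(p,M)\in(0,1/2)$ with the following property. Let $f$ be a
solution in $Q_{2r}$ with $v\le b$, and let $\Lambda>0$. Assume that
$\limsup_{t\to0}v(x,t)\le b-\Lambda$ for all $x\in I_r$ outside a set of measure at
most $\kappa r$. Then $v(0,t)\le b-\kappa\Lambda$ for $r/2\le t\le r$.
\end{lemma}

\begin{proof}
We may take $r=\Lambda=1$. Suppose that $v(0,t_0)>b-\kappa$ for some
$t_0\in[1/2,1]$. Let $\kappa\le\delta<1/2$, $\xi_0=f(0,t_0)$ and
$\xi_1=\xi_0+2\delta\bar\omega$. We look for a solution to
\begin{equation}\label{ent}
\Psi_{\bar\xi}=-ik(\xi/\bar\xi)\im\Psi_\xi
\end{equation}
of the form $\Psi(\xi)=G((\xi_0-\xi_1)/(\xi-\xi_1))$. The equation for $G$ has the
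form $G_{\bar\zeta}=\mu_1G_\zeta+\mu_2\overline{G_\zeta}$, with measurable
coefficients and $|\mu_1|+|\mu_2|=|k|<1$. Every such equation has a quasiconformal
solution $G:\C\to\C$ fixing $0$ and $1$, see \cite[Chapters 6 and 8]{AIM}. On
$|\zeta|\le2$ this solution is H\"older continuous, with an exponent $\alpha$ and a
constant depending only on $p$. Since $|f-\xi_1|\ge b+\delta-v$, we have
$|\Psi(f)|\le C$ in $Q_2$, and $|\Psi(f)|\le C\delta^\alpha$ where $v\le b-1/2$.

By \eqref{bel} and \eqref{ent},
\[
\im\partial_{\bar z}(\Psi\circ f)
=f_{\bar z}\im\Psi_\xi+\im(\Psi_{\bar\xi}\overline{f_z})=0.
\]
So the form $\re(\Psi(f)dz)=P\,dx+R\,dt$ is closed, where
$P=\re((1+i\phi')\Psi(f))$ and $R=-\im\Psi(f)$. Fix $\varphi\in C_0^\infty(I_1)$ with
integral $1$. Then for $0<\tau<1$,
\[
\int\varphi(x)P(x,1)dx+\int_\tau^1\!\!\int\varphi'(x)R(x,t)\,dxdt
=\int\varphi(x)P(x,\tau)dx .
\]
As $\tau\to0$, the upper limit of the right-hand side is at most
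$C(\delta^\alpha+\kappa)$. Fix $\delta$ so small that this is less than $1/2$ for all
$\kappa\le\delta$. By Harnack's inequality for $b-v$, we have
$|f-\xi_0|\le C_E\kappa$ on each compact set $E\subset Q_2$. Hence $\Psi(f)\to1$
boundedly and locally uniformly as $\kappa\to0$, at a rate independent of $f$ and
$\phi$. The left-hand side thus tends to $1$, uniformly in $\tau$. For small $\kappa$
this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{rem}}
By scaling we may assume that $Q=Q_{20}$, and prove the conclusion for $x\in I_1$.
Constants $C_f$ may depend on $f$ and $\gamma$. Let
\[
N(x)=\sup\{|f(x',t)|:|x'-x|<t<1\},
\]
and let $o_j(x)$ be the oscillation of $f$ on the part of this cone where
$2^{-j-1}\le t\le2^{-j}$. The interior estimates give
$o_j(x)^2\le C2^{j\gamma}\iint_{Q_{2^{1-j}}(x)}|\nabla f|^2t^\gamma$, and so
\begin{equation}\label{osc}
\|o_j\|_{L^\infty(I_{10})}\le C_f2^{j\gamma/2},\qquad
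\|o_j\|_{L^2(I_{10})}\le C_f2^{-j(1-\gamma)/2}.
\end{equation}
We sum over $j$. It follows that $|f|\le C_ft^{-1/2}$ in $I_{10}\times(0,1)$, and that
$N\in L^q(I_{10})$ for $2\le q<2/\gamma$. It also follows that $f$ has vertical limits
a.e., and that the limit of $v$ is $c$.

\emph{Step 1: $N\in L^p(I_8)$.} For $p\le2$ this is already proved. For $p>2$ we use a
truncation argument in the spirit of \cite{L}. We take $\gamma_0=2/q$, where
$q\in(\max(2,p-1),p)$ is chosen below. Then $N\in L^q(I_{10})$. Also
$f\in L^p(I_{10}\times(0,1))$, since $|f|^p\le C_fN^qt^{-1/2}$. Let
$G_R(\Lambda)=\int_{I_R}\min(N,\Lambda)^p$. We claim that for $8\le R<R+15d\le9$,
\begin{equation}\label{trunc}
G_R(\Lambda)\le C_fd^{-p}+C\Lambda^p|\{N>\Lambda\}\cap I_{R+15d}|,\qquad C=C(p,M).
\end{equation}
This is trivial if $\Lambda\le C_fd^{-1/2}$. So we may assume that all points
$(x',t)\in I_{10}\times(0,1)$ with $|f|>\Lambda$ have $t<d$. Let $E$ be the union of
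the intervals $I_{2t}(x')$ over these points, and let
$\psi=\min(d,\frac12\dist(\cdot,\R\setminus E))$. Then $|f(x,t)|\le\Lambda$ for
$\psi(x)<t<1$. If $x\notin E$ and $|x'-x|<t$, then $|x'-x|<2(t-\psi(x'))$.

Apply Lemma \ref{rel} with $r=4d$, above the graph of $\phi+\psi+\tau$, to a covering
of $I_R$ with bounded overlap, and let $\tau\to0$. Using \eqref{cone} we get
\[
\int_{I_R\setminus E}N^p\le C_fd^{-p}+C\Lambda^p|E\cap I_{R+12d}|.
\]
Since $N>\Lambda$ on each of the intervals $I_t(x')$, Vitali's covering lemma now
gives \eqref{trunc}.

The last term in \eqref{trunc} is a constant times $\Lambda G_{R+15d}'(\Lambda)$.
Integrating over $(\Lambda,K\Lambda)$ with respect to $d\Lambda/\Lambda$, we find
\[
G_R(\Lambda)\le C_fd^{-p}+\frac C{\log K}G_{R+15d}(K\Lambda).
\]
Choose $K$ with $C/\log K\le2^{-p-1}$, and then $q$ with $K^{p-q}\le2$. Iteration with
$d=2^{-j}/30$, $j=0,1,\dots$, gives
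\[
G_8(\Lambda)\le C_f+2^{-(p+1)j}(K^j\Lambda)^{p-q}\int_{I_9}N^q .
\]
Let $j\to\infty$ and then $\Lambda\to\infty$.

\emph{Step 2: $|f|\le C_{f,\eps}t^{-\eps}$ in $I_7\times(0,1)$ for every $\eps>0$.}
By Step 1 and dominated convergence, Lemma \ref{rel} holds with $v(x,0)=c$ for boxes in
$I_8\times(0,1)$. We claim that there is $j_0$ such that, for $x\in I_7$ and $r\le1$,
\[
m(x,r)\le j_0|c|\qquad\text{or}\qquad
m(x,2^{-j}r)\le2^{j\eps}m(x,r)\ \text{ for some }1\le j\le j_0.
\]
Iterating this, and halving $r$ in the first case, we see that $r^\eps m(x,r)$ is
bounded. Step 2 then follows from \eqref{cone}.

If the claim fails, then rescaling gives solutions $f_n$ in $Q_4$ with constant data
$c_n\to0$, such that $m_n(0,4)=1$ and $m_n(0,2^{2-j})>2^{j\eps}$ for $1\le j\le n$. By
Lemma \ref{rel} and the interior estimates,
$\int_{I_1}\sup_{t<1}|f_n|^p\le C$. So a subsequence converges to a solution
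$f_\infty$, locally uniformly and in $L^p(Q_1)$, and
\begin{equation}\label{blow}
m_\infty(0,2^{2-j})\ge2^{j\eps}\quad\text{for all }j\ge2.
\end{equation}
If $v=u_y$, then $v_\infty$ is bounded in $Q_{1/2}$ by Lemma \ref{vert}. The
oscillation of $f_\infty$ on Whitney squares is then bounded, so
$|f_\infty|=O(\log(1/t))$ in $Q_{1/4}$. This contradicts \eqref{blow}.

If $v=u_x$, we use the conjugate functions, defined by
$\nabla u^*=|\nabla u|^{p-2}(-u_y,u_x)$. They are $p'$-harmonic, and
$|f_n^*|^{p'}=|f_n|^p$. On the base we have
$|\partial_yu_n^*|\le|c_n|^s|f_n|^{p-1-s}$, where $s=\min(1,p-1)$, and this tends to
$0$ in $L^{p'}(I_1)$. Lemma \ref{vert} for the exponent $p'$ gives
$|f_\infty|^{p-1}=|f^*_\infty|=O(\log(1/t))$, which again contradicts \eqref{blow}.

\emph{Step 3: $v$ is bounded in $I_2\times(0,1)$.} Interpolating between Step 2 and the
second bound in \eqref{osc}, we get $N\in L^q(I_5)$ for every $q<\infty$. Let
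$\kappa=\kappa(p,M+1)$. Let $E_\Lambda$ be the union of the intervals $I_t(x)$ over
all $(x,t)\in I_4\times(0,1)$ with $v(x,t)>c+\Lambda$. Such points have
$t\le C_f\Lambda^{-2}$. Let $\Lambda$ be large, let $(x_0,r)$ be such a point with
$x_0\in I_3$, and put $\Lambda'=(1+\kappa)\Lambda$. We claim that
\[
|E_{\Lambda'}\cap I_r(x_0)|>\kappa r.
\]
Otherwise $\psi=\dist(\cdot,\R\setminus E_{\Lambda'})$ satisfies $\psi(x_0)\le r/2$.
Above the graph of $\phi+\psi$ we have $v\le c+\Lambda'$ in $I_4\times(0,1)$, and $v$
has vertical limit $c$ on this graph for a.e.\ $x\notin E_{\Lambda'}$. Lemma
\ref{grow} then gives $v(x_0,r)\le c+(1-\kappa)\Lambda'<c+\Lambda$, which is false.

By the claim and Vitali's covering lemma,
\[
|E_\Lambda\cap I_R|\le C|E_{(1+\kappa)\Lambda}\cap I_{R+C_f\Lambda^{-2}}|,
\qquad R\le5/2.
\]
For large $\Lambda$ we can iterate this indefinitely, and
\[
|E_\Lambda\cap I_2|\le C^j|\{N>(1+\kappa)^j\Lambda-|c|\}\cap I_3|.
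\]
The right-hand side tends to $0$, since $N\in L^q$ for all $q$. The open set
$E_\Lambda\cap I_2$ is therefore empty, so $v\le c+\Lambda$ in $I_2\times(0,1)$. The
same argument applies to $-f$.

Finally, let $x\in I_1$ and $r<1/3$. Apply Lemma \ref{grow} to $\pm f$ in the boxes
$Q_{2t}(x')$ with $(x',t)\in Q_r(x)$. This gives
$\sup_{Q_r(x)}|v-c|\le(1-\kappa)\sup_{Q_{3r}(x)}|v-c|$, and the theorem follows.\qed

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}
We may assume that $h\in\dot H^\sigma(\R)$. Let $H(x,t)$ be the Poisson extension of
$h$. Then $\nabla H\in L^2(\Omega)$, since $h\in\dot H^{1/2}(\R)$. By Plancherel's
theorem, $\iint|\nabla H|^2t^{1-2\sigma}\approx\|h\|^2_{\dot H^\sigma}$.

\emph{The case $\sigma\le1/2$.} By \eqref{range}, $\beta=1-2\sigma<\gamma_0$. Fix
$\gamma\in(\beta,\gamma_0)$. Any function $V$ given by Lemma \ref{comp} vanishes
continuously on the base. In case (i) this is Theorem \ref{rem}. In case (ii), after
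the change of variables \eqref{shear}, $V$ is the vertical derivative of a harmonic
function, and we use Theorem \ref{rem} with $p=2$. By odd reflection and Meyers'
estimate \cite{Me} there is $q=q(p,M)>2$ with
$\|\nabla V\|_{L^q(Q_{3/2})}\le C\|V\|_{L^2(Q_2)}\le C$. So the right-hand side of
\eqref{lay} is at most $C_0\theta^{1-2/q}$, with $C_0$ independent of $V$.

Given $\eps>0$, fix $\theta\le1/2$ with $C_0\theta^{1-2/q}<\eps$. Then there is
$C_\eps$, independent of $f$, $H$ and $\phi$, such that for all $x$ and $r$,
\begin{equation}\label{loc1}
\iint_{I_r(x)\times(\theta r/2,\theta r)}|\nabla f|^2
\le r^{-\gamma}\iint_{Q_{2r}(x)}(\eps|\nabla f|^2+C_\eps|\nabla H|^2)t^\gamma .
\end{equation}
Otherwise, take counterexamples with $C_\eps=n$, normalized so that $x=0$, $r=1$ and
$\iint_{Q_2}|\nabla f_n|^2t^\gamma=1$. The left-hand sides lie between $\eps$ and
$(2/\theta)^\gamma$. Hence Lemma \ref{comp} applies, and \eqref{lay} is violated.

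Let $\ell_f(t)=\int_\R|\nabla f(x,t)|^2dx$, and define $\ell_H$ in the same way.
Integrating \eqref{loc1} in $x$ gives
\[
\int_{\theta r/2}^{\theta r}\ell_f\,dt
\le2r^{-\gamma}\int_0^{2r}(\eps\ell_f+C_\eps\ell_H)t^\gamma dt.
\]
Let $W(r)=\min(r,R)^\beta$, and integrate with respect to $W(r)dr/r$. Since $W$ is
non-decreasing and $t^\gamma\int_{t/2}^\infty W(r)r^{-\gamma-1}dr\le CW(t)$, we obtain
\[
\int_0^\infty\ell_fW\,dt\le C(\beta,\gamma)\int_0^\infty(\eps\ell_f+C_\eps\ell_H)W\,dt.
\]
The left-hand side is finite, because $\nabla f\in L^2(\Omega)$. We choose $\eps$
small, absorb, and let $R\to\infty$. This proves \eqref{est}.

\emph{The case $\sigma>1/2$.} Let $\beta=2\sigma-1\le2\alpha_p$. For a dyadic interval
$I$ with centre $x_I$, put
\[
e_f(I)=|I|^{-\beta}\iint_{Q_{2|I|}(x_I)}|\nabla f|^2,
\]
and define $e_H(I)$ in the same way. Let $\mathcal D_j(I)$ be the set of dyadic
subintervals of $I$ of length $2^{-j}|I|$. We claim that there is
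$j_0=j_0(p,\sigma,M)$ such that for every $I$, and for some $j=j(I)\in[2,j_0]$,
\begin{equation}\label{loc2}
\sum_{I'\in\mathcal D_j(I)}e_f(I')\le\tfrac12e_f(I)+j_0e_H(I).
\end{equation}
Otherwise, take counterexamples with $j_0=n$, normalized so that $x_I=0$, $|I|=1$ and
$e_{f_n}(I)=1$. The sum in \eqref{loc2} is at most
$4\cdot2^{j\beta}\iint_{I_1\times(0,2^{1-j})}|\nabla f_n|^2$. Taking $j=2$ shows that
$e_{H_n}(I)\to0$. Lemma \ref{comp} with $\gamma=0$ now gives, for all $j\ge2$,
\[
\tfrac12\le C2^{j\beta}\iint_{I_{3/2}\times(0,2^{2-j})}|\nabla V|^2
\le C\iint_{I_{3/2}\times(0,2^{2-j})}|\nabla V|^2t^{-\beta}.
\]
The last integral tends to $0$ as $j\to\infty$, by Theorem \ref{up} in case (i) and by
Lemma \ref{frz} in case (ii). This contradiction proves the claim.

Let generation $0$ consist of all dyadic intervals of length $2^N$. Form each later
generation by replacing every $I$ by $\mathcal D_{j(I)}(I)$. The sum of $e_f$ over
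generation $0$ is at most $C2^{-N\beta}\|\nabla f\|_2^2$. The sum of $e_H$ over all
dyadic intervals is at most $C\iint|\nabla H|^2t^{-\beta}$. As $I$ runs through all
generations, the rectangles $I\times[2^{-j(I)}|I|,|I|)$ cover $\{0<t<2^N\}$. Summing
\eqref{loc2} over the generations, we get
\[
\iint_{t<2^N}|\nabla f|^2t^{-\beta}\le2^{j_0\beta}\sum_Ie_f(I)
\le C2^{-N\beta}\|\nabla f\|_2^2+C\iint|\nabla H|^2t^{-\beta}.
\]
Let $N\to\infty$.\qed

\subsection{Proof of Theorem \ref{T2}}
Choose $h_n\in C_0^\infty(\R)+\R$ converging to $h$ both in the seminorm of
$\dot H^\sigma$ and in $L^2_{loc}$. Let $f_n$ be given by Lemma \ref{exist}, with the
prescribed value of $w_n(z_0)$. These solutions satisfy \eqref{est} with data $h_n$.
By \eqref{tr},
\[
\int_\R|v_n(x,t)-h_n(x)|^2dx\le Ct^{2\sigma}\|h_n\|_{\dot H^\sigma}^2.
\]
By the interior estimates, a subsequence converges locally uniformly to a solution
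$f$. Both inequalities pass to the limit by lower semicontinuity.\qed

\subsection{Proof of Theorem \ref{T3}}
We use Lemma \ref{hom} with $P=\{\re(\omega\xi)>0\}$.

(1) Choose $\lambda>-p$ so close to $-p$ that $1/|\lambda|<1/2-\sigma$. Then
$f=Z^{-1}$ is a solution in $\Sigma_L$, smooth up to the sides away from $0$. We have
$v=0$ on the sides, and $|\nabla f|\approx|z|^{-1-1/|\lambda|}$. Take a smooth function
$\phi(x)\ge-L|x|$, with $\phi(0)>0$ and with equality for $|x|\ge1$. Then
$\nabla f\in L^2(\Omega)$ and the trace of $v$ is in $C_0^\infty(\R)$. The integral in
\eqref{fin} diverges at infinity, since $1-2\sigma-2/|\lambda|>0$.

(2) Let $s=\sigma-1/2\in(\alpha_p,1/2)$. Choose $\lambda<1/\alpha_p$ close to
$1/\alpha_p$, with $1/\lambda<s$, and take the corresponding $Z$ and $L$. Let $\phi_0$
be Lipschitz, with $\phi_0=-L|x|$ for $|x|\le1$ and $\phi_0=M_1|x|$ for $|x|\ge2$,
where $M_1=M_1(p)$ is large. Let $\Omega_0$ be the domain above $\phi_0$, and let
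$0\le h_0\in C_0^\infty(1,2)$, $h_0\not\equiv0$. Write $[\,\cdot\,]_s$ for the H\"older
seminorm. We claim that no solution in $\Omega_0$ satisfies
\begin{equation}\label{no}
[f]_s\le K,\qquad|f(z)|\le K|z|^s,\qquad v=h_0\text{ on }\partial\Omega_0,
\end{equation}
for any $K$.

Suppose that $f$ does. The negative part $v_-$ vanishes on $\partial\Omega_0$. Let
$E(R)=\iint_{\Omega_0\cap\{|z|<R\}}|\nabla v_-|^2$. For large $R$, Caccioppoli's
inequality and Poincar\'e's inequality on circular arcs give
\[
E(R)\le\frac{C(p)}{R^2}\iint_{\Omega_0\cap\{R<|z|<2R\}}v_-^2
\le\frac{C(p)}{M_1^2}E(2R)\le\tfrac12E(2R).
\]
The first inequality also gives $E(R)=O(R^{2s})$. As $2s<1$, we get $E=0$, and so
$v>0$ in $\Omega_0$ by Harnack's inequality. Thus $l=1$ in \eqref{sto}. The local
inverse of $f$ maps a half-disc in $P$ onto a neighbourhood of $0$ in $\Sigma_L$, and
it maps the diameter into $\partial\Sigma_L$. Lemma \ref{cmp}, with $Z_1=Z$ and
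$Z_2=f^{-1}$, gives $|f(iy)|\ge cy^{1/\lambda}$ for small $y>0$. This contradicts
\eqref{no} and proves the claim.

By the Arzel\`a--Ascoli theorem there are numbers $\rho_j$ such that \eqref{no}, with
$K=j^3$, has no solution even in $\Omega_0\cap\{1/\rho_j<|z|<\rho_j\}$. Choose
$R_j\ge\rho_j$ increasing rapidly. Put $\phi(x)=R_j\phi_0(x/R_j)$ for
$R_j/(C\rho_j)\le|x|\le R_j\rho_j$, where $C$ is large. Put $\phi(0)=0$, and let $\phi$
be linear on the remaining intervals. Then $\phi$ is Lipschitz, and $\Omega$ coincides
with $R_j\Omega_0$ in $\{R_j/\rho_j<|z|<R_j\rho_j\}$. Let
\[
h(x)=\sum_{j\ge1}j^{-2}R_j^sh_0(x/R_j).
\]
By scaling, $h\in\dot H^\sigma(\R)$. Suppose that $f$ is a solution with data $h$
satisfying \eqref{fin}. Its oscillation on a Whitney square at height $t$ is $O(t^s)$,
so $[f]_s<\infty$ on $\overline\Omega$. For large $j$, the solution
$j^2R_j^{-s}f(R_jz)$ then satisfies \eqref{no} with $K=j^3$ in
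$\Omega_0\cap\{1/\rho_j<|z|<\rho_j\}$. This is a contradiction.

Finally, if the conclusion of Theorem \ref{T1} held in this domain, the proof of
Theorem \ref{T2} would produce such a solution.\qed

\section{Concluding remarks}
\noindent
We have not proved that the solutions in Theorem \ref{T2} are unique. For
$\sigma<1/2-1/p$, Theorem \ref{T3} shows that \eqref{est} fails for solutions of finite
energy, but it does not exclude that other solutions with the same data satisfy
\eqref{fin}. The range \eqref{range} is sharp for the class of all Lipschitz graphs,
and we have not determined the best range for a fixed $M$. Lastly, our proofs use the
homogeneity, the rotation invariance and the variational structure of \eqref{pL}. They
do not cover the more general quasi-linear equations which are treated by perturbation
in \cite[Section 5]{NR}.

\end{document}
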